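\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\lambda}

\title[Products of $\psi$-badly approximable sets]{A short proof of the dimension formula for products of $\psi$-badly approximable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Hussain, Schleischitz and Ward: if $d=d_1+\cdots+d_N$ and $\tau_i\geq 1/d_i$, then
\[
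\dimH\prod_{i=1}^N\Bad_{d_i}(\tau_i)=\min_{1\leq i\leq N}\left\{\frac{d_i+1}{\tau_i+1}+(d-d_i)\right\}.
\]
No Cantor set or mass distribution is constructed. The lower bound follows from an elementary property of best approximations, together with the Lebesgue differentiation theorem and the Baire category theorem. When $\tau_i>1/d_i$ for all $i$, the same proof shows that the product has infinite Hausdorff measure in its dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Liouville numbers have Hausdorff dimension zero, yet by a 1962 theorem of Erd\H{o}s \cite{Erdos} their sumset is $\R$, so their Cartesian square has dimension at least one. Starting from this example, Schleischitz \cite{Sch23} asked for the dimension of products of sets with a prescribed order of approximation.

Let $\|\cdot\|$ be the sup norm. For $k\in\N$ and $\tau\geq1/k$, the well approximable and the badly approximable points for the function $\psi(q)=q^{-\tau}$ form the sets
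\begin{align*}
\W_k(\tau)&=\left\{x\in[0,1]^k:\|qx-p\|<q^{-\tau}\text{ for infinitely many }(p,q)\in\Z^k\times\N\right\},\\
\Bad_k(\tau)&=\Bigl\{x\in\W_k(\tau):\inf_{(p,q)\in\Z^k\times\N}q^{\tau}\|qx-p\|>0\Bigr\}.
\end{align*}
Both have dimension $(k+1)/(\tau+1)$. For the first set this is the Jarn\'ik--Besicovitch theorem. For the second it is due to Koivusalo, Levesley, Ward and Zhang \cite{KLWZ}; see \cite{BdS,HLW,Sch25} for other proofs and refinements. Wang and Wu \cite{WW} found the dimension of a product of sets $\W_{d_i}(\tau_i)$. Recently Hussain, Schleischitz and Ward \cite{HSW} showed that the smaller sets $\Bad_{d_i}(\tau_i)$ give the same value, and deduced \cite[Conjecture 1]{Sch23}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HSW}}]\label{thm:main}
Suppose that $N,d_1,\ldots,d_N\in\N$ and that $\tau_i\geq1/d_i$ for each $i$. With $d=d_1+\cdots+d_N$, we have
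\[
\dimH\prod_{i=1}^N\Bad_{d_i}(\tau_i)
=\min_{1\leq i\leq N}\left\{\frac{d_i+1}{\tau_i+1}+(d-d_i)\right\}
=d-\max_{1\leq i\leq N}\left\{d_i-\frac{d_i+1}{\tau_i+1}\right\}.
\]
\end{theorem}

\begin{remark}\rm
For one-dimensional factors with $\tau_i>1$, the formula was obtained earlier by Guo, Hussain, Li and Schleischitz \cite{GHLS}, even for sets of exact approximation order. The case $N=1$ is the theorem of \cite{KLWZ}. Neither result is used below.
\end{remark}

The substance of the theorem is the lower bound. In \cite{HSW} it is proved by running the delayed-pruning construction of \cite{KLWZ} in each factor, building a second Cantor set in the product, and estimating a measure on it. We argue instead in three steps.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.3em]
\item \emph{One coordinate:} Let $A_i$ be the set of all points satisfying $\|qx-p\|\geq c_iq^{-\tau_i}$ for every $(p,q)$. If $p/q$ is a best approximation to a typical point of $A_i$, and $q$ is large, then $A_i$ fills a fixed proportion of the ball $B(p/q,q^{-1-\tau_i})$.
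\item \emph{Covers:} Take a family of open cubes whose side lengths are summable to the power given in the theorem. Near a typical uncovered point of $\prod_iA_i$, the family is too sparse to cover the part of $\prod_iA_i$ lying over such a ball.
\item \emph{Category:} Baire's theorem then gives an uncovered point of $\prod_iA_i$ that is well approximable in every coordinate. So no such family covers $\prod_i\Bad_{d_i}(\tau_i)$.
\end{enumerate}
We use the theorems of Dirichlet, Lebesgue and Baire. Factors with $\tau_i=1/d_i$ are removed, as in \cite{HSW}, by two classical results of Marstrand and Schmidt. Nothing else is quoted.

\begin{remark}\rm
Several ideas come from earlier work. The plan of seeking well approximable points inside a set of positive measure that stays away from the rationals is from \cite{KLWZ}, and our Lemma~\ref{lem:one} does the job of Lemmas 4--6 of that paper. He, Li and Wang \cite{HLW} also bound the volume removed from a cube near a rational point, by averaging over the rational points. The lattice $\Z^k+\Z p/q$ of a best approximation is familiar from the work of Cheung and Chevallier \cite{CC}. The two radii in \S\ref{sec:product} are related as in the mass transference principle \cite{BV}, and shrinking one coordinate at a time is the method of \cite{WW,HSW}. Studying limsup sets through their covers, without a mass distribution, is in the spirit of Falconer \cite{Falconer}, Eriksson-Bique \cite{EB} and He \cite{He}.
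\end{remark}

\noindent\textbf{Notation:} We write $B(x,r)$ for the open sup-norm ball, and a \emph{cube} is any such ball. The side length of a cube $U$ is $|U|$. Lebesgue measure on $\R^k$ is $\Leb_k$, and $\Hcal^s$ is $s$-dimensional Hausdorff measure.

\section{Preliminaries}

Set
\[
s_i=\frac{d_i+1}{\tau_i+1},\qquad \Sigma_i=s_i+d-d_i,\qquad \Sigma=\min_{1\leq i\leq N}\Sigma_i=d-\max_{1\leq i\leq N}(d_i-s_i).
\]
We must show that the product has dimension $\Sigma$. One inequality is the usual covering argument.

\begin{proof}[Upper bound in Theorem~\ref{thm:main}]
Fix $i$ and $t>\Sigma_i$. For every $Q$, the product is covered by the slabs
\[
\{x\in[0,1]^d:\|x_i-p/q\|<q^{-1-\tau_i}\},\qquad q\geq Q,\quad p\in\{0,\ldots,q\}^{d_i},
\]
where $x_i\in\R^{d_i}$ is the $i$th block of $x$. Each slab is covered by $O(q^{(1+\tau_i)(d-d_i)})$ cubes of side $q^{-1-\tau_i}$. Since $\sum_q q^{d_i-(1+\tau_i)(t-d+d_i)}$ converges, the product is $\Hcal^t$-null.
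\end{proof}

For the lower bound, we first remove the factors with $\tau_j=1/d_j$. Such a factor is the classical set of badly approximable points in $[0,1]^{d_j}$, which has dimension $d_j$ by Schmidt's theorem \cite{Schmidt}. Marstrand's inequality
\[
\dimH(X\times Y)\geq\dimH X+\dimH Y,
\]
valid for Borel subsets of Euclidean spaces \cite{Marstrand,Tricot}, shows that adjoining this factor raises the dimension of a product by at least $d_j$. It raises $\Sigma$ by exactly $d_j$, because $s_j=d_j$. If all the factors are of this kind, the same two results give dimension $d=\Sigma$. So from now on we assume that $N\geq1$ and
\begin{equation}\label{eq:strict}
\tau_i>1/d_i\qquad(1\leq i\leq N).
\end{equation}
In particular $s_i<d_i$ and $\Sigma<d$.

\subsection{The one-coordinate estimate}

For $k\in\N$, $\sigma>1/k$ and $c>0$, consider the compact set
\[
A_k(\sigma,c)=\left\{x\in[0,1]^k:\|bx-a\|\geq cb^{-\sigma}\text{ for all }(a,b)\in\Z^k\times\N\right\}.
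\]
Each $b$ excludes a subset of $[0,1]^k$ of measure at most $(2cb^{-\sigma})^k$. Hence
\begin{equation}\label{eq:measure}
\Leb_k(A_k(\sigma,c))\geq1-(2c)^k\sum_{b\geq1}b^{-k\sigma}\longrightarrow1\qquad(c\to0).
\end{equation}
All the arithmetic in the proof is contained in the next lemma.

\begin{lemma}\label{lem:one}
Let $\tau>1/k$, $0<c<1/2$ and $A=A_k(\tau,c)$. For almost every $x\in A$ there are pairs $(p,q)\in\Z^k\times\N$, with $q$ arbitrarily large, such that
\[
\|x-p/q\|<q^{-1-1/k}\qquad\text{and}\qquad
\Leb_k\bigl(A\cap B(p/q,q^{-1-\tau})\bigr)\geq q^{-k(1+\tau)}.
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in(1/k,\tau)$. By \eqref{eq:measure}, we may assume that $x\in A_k(\sigma,\gamma)$ for some $\gamma\in(0,1)$. Discarding the boundaries of countably many cubes, we may also assume that $x\in(0,1)^k$ and
\begin{equation}\label{eq:interior}
\dist(bx,\Z^k)>cb^{-\tau}\qquad(b\in\N).
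\end{equation}

Given $M\in\N$, choose $(p,q)$ to minimise $\|qx-p\|$ subject to $1\leq q\leq M^k$. By Dirichlet's theorem,
\[
\gamma q^{-\sigma}\leq\|qx-p\|<1/M\leq q^{-1/k}.
\]
This gives the first inequality of the lemma, and shows that $q\to\infty$ as $M\to\infty$. Minimality implies that $\gcd(p_1,\ldots,p_k,q)=1$. It also implies that, for $1\leq b\leq q/2$ and $a\in\Z^k$,
\begin{equation}\label{eq:key}
\Bigl\|b\frac pq-a\Bigr\|\geq\|bx-a\|-\frac bq\|qx-p\|\geq\frac12\|bx-a\|\geq\frac\gamma2b^{-\sigma}.
\end{equation}

Put $r=q^{-1-\tau}$ and $B=B(p/q,r)$. For large $M$, the ball $B$ lies in any prescribed neighbourhood of $x$, and in particular in $[0,1]^k$. Then $B\setminus A$ is covered by the balls $D_{a,b}=B(a/b,cb^{-1-\tau})$, which we sort into three classes. Implied constants are independent of $M$.

\begin{itemize}[leftmargin=1.8em]
\item \emph{If $b\leq q/2$,} then $D_{a,b}$ misses $B$ once $M$ is large. Indeed, $br\leq b^{-\tau}$, so for $y\in B$ inequality \eqref{eq:key} gives $\|by-a\|\geq\frac\gamma2b^{-\sigma}-b^{-\tau}$. This exceeds $cb^{-\tau}$ for $b\geq b_0$, where $b_0$ is independent of $M$. For the finitely many $b<b_0$, inequality \eqref{eq:interior} persists on a neighbourhood of $x$, and hence on $B$.

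\item \emph{If $a/b=p/q$,} then $q\mid b$, so $D_{a,b}\subset B(p/q,cr)$. Together these balls have measure at most $(2c)^kr^k$.

\item \emph{If $b>q/2$ and $a/b\neq p/q$,} then $bp/q-a$ is a non-zero point of the lattice $\Lambda=\Z^k+\Z p/q$. Every point of $\Lambda$ can be written as $b'p/q-a'$ with $|b'|\leq q/2$. So by \eqref{eq:key} (or trivially, if $b'=0$), its non-zero points have norm at least $\delta=\frac\gamma2q^{-\sigma}$. It follows that, for every $R>0$,
\begin{equation}\label{eq:count}
\#\{v\in\Lambda:0<\|v\|\leq R\}\leq(3R/\delta)^k.
\end{equation}
Indeed, the set is empty if $R<\delta$, and otherwise the balls $B(v,\delta/2)$ are disjoint and lie in $B(0,3R/2)$.

Now fix $j\in\N$ and consider the pairs in this class with $jq/2<b\leq(j+1)q/2$. They give distinct points of $\Lambda$, since $bp/q-a$ determines $b$ modulo $q$. If $D_{a,b}$ meets $B$, then
\[
\|bp/q-a\|\leq br+cb^{-\tau}\ll jq^{-\tau}.
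\]
By \eqref{eq:count}, this happens for $\ll(jq^{\sigma-\tau})^k$ of these pairs, and each has $\Leb_k(D_{a,b})\ll(j^{-1-\tau}r)^k$. So the whole class covers a part of $B$ of measure
\begin{equation}\label{eq:tail}
\ll q^{k(\sigma-\tau)}r^k\sum_{j\geq1}j^{-k\tau}\ll q^{k(\sigma-\tau)}r^k=o(r^k).
\end{equation}
\end{itemize}
Altogether $\Leb_k(A\cap B)\geq(2^k-(2c)^k-o(1))r^k$. Since $2c<1$, this is at least $r^k$ for large $M$.
\end{proof}

\section{Covers of the product set}\label{sec:product}

\subsection{Uncovered points}

The following variant of the usual density theorems says that a family of cubes is sparse near almost every point that it misses.

\begin{lemma}\label{lem:sparse}
Let $0<s\leq d$, and let $(U_n)$ be cubes in $\R^d$ with $|U_n|\leq1$ and $\sum_n|U_n|^s<\infty$. Then, for almost every $x\notin\bigcup_nU_n$,
\[
\sum_{n:\,U_n\cap B(x,\rho)\neq\varnothing}|U_n|^s=o(\rho^d)\qquad(\rho\to0).
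\]
\end{lemma}

\begin{proof}
The function $f=\sum_n|U_n|^{s-d}\mathbf 1_{U_n}$ is integrable. It is at least $1$ on $\bigcup_nU_n$ and vanishes elsewhere. By the Lebesgue differentiation theorem, almost every $x\notin\bigcup_nU_n$ satisfies
\begin{equation}\label{eq:lebesgue}
\int_{B(x,2\rho)}f\,d\Leb_d=o(\rho^d).
\end{equation}
Suppose that $U_n$ meets $B(x,\rho)$. If $|U_n|>\rho$, then $U_n\cap B(x,2\rho)$ contains a cube of side $\rho$, which \eqref{eq:lebesgue} rules out for small $\rho$. So $|U_n|\leq\rho$ and $U_n\subset B(x,2\rho)$. The sum is therefore at most the integral in \eqref{eq:lebesgue}.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

By \eqref{eq:strict} and \eqref{eq:measure}, we can choose $c_i\in(0,1/2)$ so that $A_i=A_{d_i}(\tau_i,c_i)$ has positive measure. Put
\[
A=\prod_{i=1}^NA_i,\qquad E=A\cap\prod_{i=1}^N\W_{d_i}(\tau_i)\subset\prod_{i=1}^N\Bad_{d_i}(\tau_i).
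\]
We show that $\Hcal^\Sigma(E)=\infty$, which gives the lower bound.

Suppose that $\Hcal^\Sigma(E)<\infty$. Then $E$ has covers by cubes $U_n$ with $\sup_n|U_n|$ arbitrarily small and $\sum_n|U_n|^\Sigma$ bounded. Since $\Sigma<d$, we can fix such a cover with
\[
|U_n|\leq1,\qquad\sum_n|U_n|^\Sigma<\infty,\qquad\sum_n|U_n|^d<\Leb_d(A).
\]
The uncovered set $F=A\setminus\bigcup_nU_n$ is compact and has positive measure. Let $K\subset F$ be the support of the restriction of $\Leb_d$ to $F$. Thus $K$ is compact and non-empty, $\Leb_d(F\setminus K)=0$, and every open set that meets $K$ does so in positive measure. For $1\leq i\leq N$ and $Q\in\N$, define the open set
\[
G_{i,Q}=\left\{x\in\R^d:\|x_i-p/q\|<q^{-1-\tau_i}\text{ for some }p\in\Z^{d_i}\text{ and some integer }q\geq Q\right\}.
\]

\begin{lemma}\label{lem:dense}
Each set $K\cap G_{i,Q}$ is dense in $K$.
\end{lemma}

\begin{proof}
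By relabelling, take $i=1$. Write $k=d_1$, $A=A_1\times A'$ and $x=(x_1,x')$. (If $N=1$, omit the second factor throughout.) Let $V$ be an open set meeting $K$. Since $\Leb_d(K\cap V)>0$, we can choose $x\in K\cap V$ such that $x$ satisfies the conclusion of Lemma~\ref{lem:sparse} with $s=\Sigma$, the point $x_1$ satisfies the conclusion of Lemma~\ref{lem:one} for $A_1$, and $x'$ is a Lebesgue density point of $A'$.

For the pairs $(p,q)$ given by Lemma~\ref{lem:one}, put $\rho=q^{-1-1/k}$ and $r=q^{-1-\tau_1}$. Then $r\leq\rho$ and $r^{s_1}=\rho^k$. Consider
\[
S=\bigl(A_1\cap B(p/q,r)\bigr)\times\bigl(A'\cap B(x',\rho)\bigr)\subset B(x,2\rho).
\]
For large $q$ we have
\begin{equation}\label{eq:slab}
S\subset A\cap V\cap G_{1,Q}\qquad\text{and}\qquad\Leb_d(S)\geq r^k\rho^{d-k}.
\end{equation}
On the other hand, since $0<s_1<k$, every cube $U$ with $|U|\leq1$ satisfies
\begin{equation}\label{eq:cube}
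\Leb_d(S\cap U)\leq\min\{2r,|U|\}^k\,|U|^{d-k}\leq(2r)^{k-s_1}|U|^{\Sigma_1}\leq(2r/\rho)^k|U|^{\Sigma}.
\end{equation}
Summing over the cubes $U_n$ that meet $B(x,2\rho)$, we obtain from Lemma~\ref{lem:sparse} that
\[
\Leb_d\Bigl(S\cap\bigcup_nU_n\Bigr)\leq(2r/\rho)^k\,o(\rho^d)=o(r^k\rho^{d-k}).
\]
Comparing with \eqref{eq:slab}, we see that $\Leb_d(S\cap F)>0$ for large $q$. Hence $S$ meets $K$, and so does $V\cap G_{1,Q}$.
\end{proof}

By the Baire category theorem in the compact space $K$, some point of $K$ lies in every $G_{i,Q}$. This point belongs to $E$ but to none of the cubes $U_n$, a contradiction. Therefore $\Hcal^\Sigma(E)=\infty$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
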